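\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont{(\alph*)}}

\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Henkin measures on small peak sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Drury-Arveson space, Henkin measure, totally null set, Hausdorff measure}
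\subjclass[2020]{Primary 46E22; Secondary 32A40, 47A13}

\begin{document}

\begin{abstract}
The multiplier algebra of a unitarily invariant space on the ball has a non-classical Henkin measure if and only if it differs from $H^\infty$. We prove this, and show that the measure can be placed on a peak set of Hausdorff dimension at most one. For the Drury-Arveson space the peak set can have finite length, which is optimal, and no larger space in the standard scale has this property. We also characterize the Henkin measures of the Drury-Arveson space by a pointwise condition.
\end{abstract}

\maketitle

\section{Introduction}

Write $\bB_d$ for the open unit ball of $\bC^d$, $\bS_d$ for its boundary and $A(\bB_d)$ for the ball algebra. A complex Borel measure $\mu$ on $\bS_d$ is \emph{Henkin} if $\int p_n\,d\mu\to0$ for every sequence of polynomials that is uniformly bounded on $\bB_d$ and tends to zero pointwise there. By the theorems of Henkin and Cole-Range, these are exactly the measures that are absolutely continuous with respect to a \emph{representing measure}, meaning a probability measure $\tau$ on $\bS_d$ with $\int f\,d\tau=f(0)$ for $f\in A(\bB_d)$. A Borel set is \emph{totally null} if every representing measure vanishes on it. The compact totally null sets are the peak sets of $A(\bB_d)$. We refer to \cite[Chapters 9 and 10]{Rudin} for this theory.

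Operator theory calls for a version of these notions with a multiplier norm in place of the supremum norm. By a \emph{unitarily invariant space} we mean a Hilbert space $\cH$ of functions on $\bB_d$ with reproducing kernel
\[
K(z,w)=\sum_{n=0}^\infty a_n\ip zw^n,\qquad a_0=1,\quad a_n>0,
\]
whose multiplier algebra $\Mult(\cH)$ contains the polynomials. The standard examples are the spaces $\cK_a$ with kernels $(1-\ip zw)^{-a}$, where $a>0$. Here $\cK_1$ is the Drury-Arveson space $H^2_d$ and $\cK_d$ is the Hardy space. A measure $\mu$ is \emph{$\Mult(\cH)$-Henkin} if $\int p_n\,d\mu\to0$ for every sequence of polynomials that is bounded in $\Mult(\cH)$ and tends to zero pointwise on $\bB_d$. For $\cH=H^2_d$, one says \emph{$\cA_d$-Henkin}. These measures govern weak-$*$ continuous functional calculi \cite{BHM,CDa} and peak interpolation by multipliers \cite{CD,DH}.

Henkin measures are always $\Mult(\cH)$-Henkin. Clou\^atre and Davidson conjectured the converse for $H^2_d$ \cite[Conjecture 5.1]{CD}, and Hartz disproved it. Let us call a Borel probability measure \emph{$\cH$-exceptional} if it is $\Mult(\cH)$-Henkin and has totally null support.

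\begin{thm}[Hartz \cite{Hartz}]
For $d\ge2$, there exists an $H^2_d$-exceptional measure.
\end{thm}

The supports of the measures in \cite{Hartz} have Hausdorff dimension at least $3/2$. Hartz also asked for a measure theoretic characterization of $\cA_d$-Henkin measures. Chalmoukis and Hartz gave one in terms of an auxiliary measure, as part of their potential theory for $H^2_d$. We record it along with another consequence of their work \cite[Theorems 1.1, 1.3 and 1.4]{CH}.

\begin{thm}[Chalmoukis-Hartz]\label{thm:CH}\leavevmode
\begin{enumerate}
\item A measure is $\cA_d$-Henkin if and only if it is absolutely continuous with respect to a probability measure $\nu$ whose integration functional is bounded in the norm of $H^2_d$.
\item Every function in $H^2_d$ has radial limits almost everywhere with respect to every $\cA_d$-Henkin measure.
\end{enumerate}
\end{thm}

In this article, we determine which spaces admit exceptional measures and how small their supports can be. Hausdorff measures are taken in the Euclidean metric, and \emph{length} means one-dimensional Hausdorff measure. For the Drury-Arveson space, the answer is as follows.

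\begin{thm}\label{thm:DA}
Let $d\ge2$. There are an $H^2_d$-exceptional measure $\mu$ and a constant $C$ such that
\[
C^{-1}r\le\mu(\{\xi:|\xi-\zeta|<r\})\le Cr\qquad(\zeta\in\supp\mu,\ 0<r\le1).
\]
In particular, $\supp\mu$ has finite length. On the other hand, sets of length zero are null for all $\cA_d$-Henkin measures.
\end{thm}

Next, the conjecture fails for every unitarily invariant space for which it is not trivially true. A \emph{gauge} is a continuous increasing function $h$ on $[0,\infty)$ with $h(0)=0$, and $\Lambda^h$ is the associated Hausdorff measure.

\begin{thm}\label{thm:general}
Let $d\ge1$, let $\cH$ be a unitarily invariant space on $\bB_d$, and let $h$ be a gauge with $h(t)/t\to0$ as $t\to0$. The following are equivalent:
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $\Mult(\cH)\ne H^\infty(\bB_d)$;
\item some $\Mult(\cH)$-Henkin measure is not Henkin;
\item there is an $\cH$-exceptional measure $\mu$ with $\Lambda^h(\supp\mu)=0$.
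\end{enumerate}
In this case, the measures in {\normalfont(iii)} are dense in the set of all $\Mult(\cH)$-Henkin probability measures, with respect to the seminorm
\[
\|\mu\|_*=\sup\Big\{\Big|\int p\,d\mu\Big|:p\text{ a polynomial},\ \|p\|_{\Mult(\cH)}\le1\Big\}.
\]
\end{thm}

Taking $h(t)=t/\log(1/t)$ near $0$ gives supports of dimension at most one. It is natural to hope for finite length in (iii), as in Theorem \ref{thm:DA}. This is false. In fact, the Drury-Arveson space is the exact threshold in the standard scale.

\begin{thm}\label{thm:scale}
Let $d\ge2$ and $a>0$. A $\cK_a$-exceptional measure
\begin{enumerate}
\item exists if and only if $a<d$;
\item exists with support of finite length if and only if $a\le1$;
\item exists with support of length zero if and only if $a<1$.
\end{enumerate}
Moreover, if $a>1$, then every $\Mult(\cK_a)$-Henkin measure that is concentrated on a set of $\sigma$-finite length is Henkin.
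\end{thm}

Part (a) can also be deduced from Henriksen's peak set of dimension $2d-1$ \cite{Henriksen}, and the case $a<1$ is standard potential theory; compare \cite{CH20,Hartz}. The main content of Theorem \ref{thm:scale} lies in (b) and in the final assertion.

Our proofs use an answer to Hartz's question that involves only the given measure. Put
\[
\rho(z,w)=|1-\ip zw|,\qquad s(\zeta,\xi)=1-|\ip\zeta\xi|^2,
\]
and $Q(\zeta,r)=\{\xi\in\bS_d:\rho(\zeta,\xi)<r\}$. For a finite positive measure $\mu$ on $\bS_d$ and $\zeta\in\bS_d$, let
\[
M\mu(\zeta)=\sup_{r>0}\frac{\mu(Q(\zeta,r))}r,\qquad
P\mu(\zeta)=\int_{\bS_d\setminus\{\zeta\}}\frac{s(\zeta,\xi)}{\rho(\zeta,\xi)^2}\,d\mu(\xi).
\]

\begin{thm}\label{thm:char}
A complex Borel measure $\mu$ on $\bS_d$ is $\cA_d$-Henkin if and only if $M|\mu|+P|\mu|<\infty$ almost everywhere with respect to $|\mu|$. More precisely, for any $\mu$, the set $Z=\{M|\mu|+P|\mu|=\infty\}$ is null for all $\cA_d$-Henkin measures, and the restriction of $\mu$ to $\bS_d\setminus Z$ is $\cA_d$-Henkin.
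\end{thm}

If $d=1$, then $P\mu=0$, and this is the familiar description of absolute continuity by the maximal function. Theorem \ref{thm:char} is close in spirit to \cite{CH}, although its proof does not use Theorem \ref{thm:CH}.

Section \ref{sec:prelim} collects standard facts. Theorem \ref{thm:general} is proved in Section \ref{sec:general} and Theorem \ref{thm:char} in Section \ref{sec:DA}. We construct the measure of Theorem \ref{thm:DA} in Section \ref{sec:small}, and complete the proof of Theorem \ref{thm:scale} in Section \ref{sec:large}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Unitarily invariant spaces}
Let $\sigma$ be normalized surface measure on $\bS_d$, and let $\|\cdot\|_2$ be the norm of $L^2(\sigma)$. We write $x\lesssim y$ if $x\le Cy$ for a constant $C$, and $x\simeq y$ if $x\lesssim y\lesssim x$. If $f=\sum f_n$ is the homogeneous expansion of $f\in\cH$, then
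\[
\|f\|_\cH^2=\sum_{n=0}^\infty\omega_n\|f_n\|_2^2,\qquad\omega_n=\binom{n+d-1}{n}a_n^{-1}.
\]
For $\cK_a$ we have $\omega_n\simeq(n+1)^{d-a}$. The multiplier norm is unitarily invariant and dominates the supremum norm. By the Schur product theorem, $\Mult(H^2_d)\subset\Mult(\cK_a)$ contractively for $a\ge1$. Thus $\Mult(\cK_a)$-Henkin measures are $\cA_d$-Henkin for $a\ge1$.

\subsection{Properties of Henkin measures}
It is immediate from the definition that a $\|\cdot\|_*$-limit of $\Mult(\cH)$-Henkin measures is $\Mult(\cH)$-Henkin. Note that $\|\cdot\|_*$ is dominated by the total variation norm. We shall use the following four facts freely.

First, the $\Mult(\cH)$-Henkin measures form a band: if $\mu$ is one and $\nu\ll|\mu|$, then so is $\nu$ \cite[Lemma 3.3]{BHM}.

Second, every measure is the sum of a Henkin measure and a measure concentrated on a totally null $F_\sigma$ set \cite[Theorems 9.3.1 and 9.4.4]{Rudin}. Hence a measure $\mu$ that is not Henkin satisfies $|\mu|(E)>0$ for some compact totally null set $E$. For each such $E$ there is a \emph{peak function} $f\in A(\bB_d)$, with $f=1$ on $E$ and $|f|<1$ on $\ol{\bB_d}\setminus E$ \cite[Theorem 10.1.2]{Rudin}.

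Third, let $\mu$ be $\Mult(\cH)$-Henkin, let $(\varphi_n)$ be a bounded sequence in $\Mult(\cH)$ that tends to zero pointwise, and let $0\le t_n<1$. Then
\begin{equation}\label{eq:test}
\lim_{n\to\infty}\int\varphi_n(t_n\zeta)\,d\mu(\zeta)=0.
\end{equation}
Indeed, dilations and Fej\'er means do not increase the multiplier norm, and the Fej\'er means of $\varphi_n(t_n\,\cdot)$ converge to it uniformly on $\ol{\bB_d}$.

Fourth, a positive measure $\mu$ is $\Mult(\cH)$-Henkin if
\begin{equation}\label{eq:energy}
\sup_{t<1}\iint\Re K(t\zeta,t\xi)\,d\mu(\zeta)\,d\mu(\xi)<\infty.
\end{equation}
This is the finite energy condition of \cite{CH}. It says that the vectors $\int K(\cdot,t\xi)\,d\mu(\xi)$ are bounded in $\cH$, and a weak cluster point $g$ as $t\to1$ satisfies $\int p\,d\mu=\ip pg_\cH$ for all polynomials $p$.

\subsection{The non-isotropic distance}
The function $\rho^{1/2}$ satisfies the triangle inequality on $\ol{\bB_d}$ \cite[Proposition 5.1.2]{Rudin}. Hence $\rho(x,z)\le2\rho(x,y)+2\rho(y,z)$. For $z,w\in\ol{\bB_d}$, $\zeta\in\bS_d$ and $0\le t\le1$, we have
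\[
|z-w|^2\le2\rho(z,w),\quad \rho(\zeta,w)\le|\zeta-w|,\quad\rho(t\zeta,w)\ge\max\big(1-t,\tfrac12\rho(\zeta,w)\big).
\]
For fixed $L>1$, a dyadic decomposition gives
\begin{equation}\label{eq:growth}
\int\frac{d\mu(\xi)}{(r+\rho(t\zeta,\xi))^L}\lesssim r^{1-L}M\mu(\zeta)\qquad(r>0).
\end{equation}
A \emph{complex circle} is a set $\{e^{i\theta}\zeta:\theta\in\mathbb R\}$ with $\zeta\in\bS_d$. Normalized arc length on it is a representing measure.

\section{The case of a general kernel}\label{sec:general}

In this section, we prove Theorem \ref{thm:general}. We first produce one exceptional measure, and then use rotations to make its support small.

By a theorem of Ryll and Wojtaszczyk \cite{RW}, there is $c>0$ such that for every $n$, some homogeneous polynomial $W$ of degree $n$ satisfies $\|W\|_\infty\le1$ and $\|W\|_2\ge c$. Define
\[
\beta_k=\sup_{n\ge0}(\omega_{n+k}/\omega_n)^{1/2},
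\]
and note that $\beta_{k+l}\le\beta_k\beta_l$.

\begin{lem}\label{lem:beta}
Every multiplier $\varphi=\sum\varphi_k$ satisfies $\beta_k\|\varphi_k\|_2\le\|\varphi\|_{\Mult(\cH)}$. In particular, each $\beta_k$ is finite. Moreover, $\Mult(\cH)=H^\infty(\bB_d)$ if and only if $(\beta_k)$ is bounded.
\end{lem}

\begin{proof}
Let $(e_j)$ be an $L^2(\sigma)$-orthonormal basis of the homogeneous polynomials of degree $n$. The part of $\varphi e_j$ of degree $n+k$ is $\varphi_ke_j$, so
\[
\omega_{n+k}\|\varphi_ke_j\|_2^2\le\omega_n\|\varphi\|^2_{\Mult(\cH)}.
\]
Since $\sum_j|e_j|^2$ is constant on $\bS_d$, summing over $j$ proves the inequality. Taking $\varphi=z_1^k$ shows that $\beta_k<\infty$.

If $\Mult(\cH)=H^\infty(\bB_d)$, then the two norms are equivalent, and the Ryll-Wojtaszczyk polynomials show that $(\beta_k)$ is bounded. Conversely, let $(\beta_k)$ be bounded. Then $\omega_n\simeq\tilde\omega_n:=\sup_{j\ge n}\omega_j$, and $(\tilde\omega_n)$ decreases to a limit $\tilde\omega_\infty\ge0$. With $S_nf=f_0+\dots+f_n$, we obtain
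\[
\|f\|_\cH^2\simeq\sum_n(\tilde\omega_n-\tilde\omega_{n+1})\|S_nf\|_2^2+\tilde\omega_\infty\sup_n\|S_nf\|_2^2.
\]
As $\|S_n(\varphi f)\|_2=\|S_n(\varphi S_nf)\|_2\le\|\varphi\|_\infty\|S_nf\|_2$, every $\varphi\in H^\infty(\bB_d)$ is a multiplier.
\end{proof}

The next construction is a Riesz product on the sphere. Such products of Ryll-Wojtaszczyk polynomials were used by Doubtsov \cite{Doubtsov} in connection with classical Henkin measures.

\begin{lem}\label{lem:riesz}
If $(\beta_k)$ is unbounded, then there is an $\cH$-exceptional measure.
\end{lem}

\begin{proof}
Let $N_0=0$ and $\Pi_0=1$. Given $N_{k-1}$ and $\Pi_{k-1}\ge0$ with $\int\Pi_{k-1}\,d\sigma=1$, choose $n_k>2N_{k-1}$ such that
\[
\sum_{|j|\le N_{k-1}}\beta_{n_k+j}^{-1}\le4^{-k}.
\]
This is possible because $\beta_{n+j}\ge\beta_{n+N}/\max_{i\le2N}\beta_i$ for $|j|\le N\le n$. Averaging the rotations of a Ryll-Wojtaszczyk polynomial over the unitary group, we find a homogeneous polynomial $W_k$ of degree $n_k$ with $\|W_k\|_\infty\le1$ and $\int|W_k|^2\Pi_{k-1}\,d\sigma\ge c^2$. Put $\Pi_k=\Pi_{k-1}(1+\Re W_k)$ and $N_k=N_{k-1}+n_k$.

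On each complex circle, $\Pi_{k-1}$ is a trigonometric polynomial of degree at most $N_{k-1}$. Therefore every polynomial $p=\sum p_n$ satisfies
\begin{equation}\label{eq:riesz}
\int p\,(\Pi_k-\Pi_{k-1})\,d\sigma=\frac12\sum_{|j|\le N_{k-1}}\int p_{n_k+j}\ol{W_k}\,\Pi_{k-1}\,d\sigma.
\end{equation}
Taking $p=1$ shows that $\Pi_k\sigma$ is a probability measure, so the induction continues. Since $0\le\Pi_{k-1}\le2^{k-1}$, Lemma \ref{lem:beta} and \eqref{eq:riesz} give $\|\Pi_k\sigma-\Pi_{k-1}\sigma\|_*\le2^{-k}$. A weak-$*$ cluster point $\mu$ of the Henkin measures $\Pi_k\sigma$ is thus also their $\|\cdot\|_*$-limit, and so it is $\Mult(\cH)$-Henkin.

For $p=W_l$, the right side of \eqref{eq:riesz} vanishes unless $k=l$. Hence $\int W_l\,d\mu\ge c^2/2$ for all $l$. Since $|W_l(z)|\le|z|^{n_l}$, the measure $\mu$ is not Henkin. It therefore charges a compact totally null set, and its normalized restriction to that set is $\cH$-exceptional.
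\end{proof}

\begin{lem}\label{lem:rotate}
Let $\mu$ and $\nu$ be $\Mult(\cH)$-Henkin probability measures, let $\Omega\subset\bS_d$ be an open set containing $\supp\mu$, and let $\varepsilon>0$. There is a $\Mult(\cH)$-Henkin probability measure $\mu'$ with $\|\mu-\mu'\|_*<\varepsilon$ whose support is contained both in $\Omega$ and in a finite union of unitary images of $\supp\nu$.
\end{lem}

\begin{proof}
For every $\Mult(\cH)$-Henkin measure $\lambda$, the map $U\mapsto U_*\lambda$ on the unitary group is $\|\cdot\|_*$-continuous. Indeed, if $U_n\to U$ and the polynomials $p_n$ have multiplier norm at most one, then $p_n\circ U_n-p_n\circ U$ is bounded in $\Mult(\cH)$ and tends to zero pointwise by equicontinuity.

The average of $U_*\mu$ over a small neighborhood of the identity is therefore close to $\mu$. It is supported in $\Omega$ and absolutely continuous with respect to $\sigma$. Approximating its density in $L^1(\sigma)$, we may assume that $\mu=g\sigma$, where $g\ge0$ is continuous with compact support in $\Omega$. Then
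\[
g\sigma=\int g\cdot U_*\nu\,dU,
\]
where $dU$ is Haar measure. The integrand $U_*((g\circ U)\nu)$ is $\Mult(\cH)$-Henkin and depends $\|\cdot\|_*$-continuously on $U$. So Riemann sums approximate $g\sigma$ in $\|\cdot\|_*$. In particular their masses approach $1$, and a normalized Riemann sum has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Clearly (iii) implies (ii). If (i) fails, then the multiplier norm and the supremum norm are equivalent, so (ii) fails.

Assume (i). Let $\mu_0$ be any $\Mult(\cH)$-Henkin probability measure, let $\Omega_0=\bS_d$ and let $\varepsilon>0$. Using Lemma \ref{lem:rotate}, we choose $\Mult(\cH)$-Henkin probability measures $\mu_k$ and open sets $\Omega_k$ with
\[
\|\mu_k-\mu_{k-1}\|_*<2^{-k}\varepsilon,\qquad\supp\mu_k\subset\Omega_k\subset\ol{\Omega_k}\subset\Omega_{k-1}.
\]

For odd $k$, take $\nu$ to be the exceptional measure from Lemmas \ref{lem:beta} and \ref{lem:riesz}. Then $\supp\mu_k$ is totally null and has a peak function $f$. For large $n$, the function $F_k=(1+n(1-f))^{-1}\in A(\bB_d)$ satisfies $\Re F_k\ge0$, $|F_k(0)|<1/k$ and $F_k=1$ on $\supp\mu_k$. Choose $\Omega_k$ so small that $\Re F_k>1/2$ on it. Then $\tau(\Omega_k)\le2/k$ for every representing measure $\tau$.

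For even $k$, take $\nu$ to be normalized arc length on a complex circle. Then $\supp\mu_k$ has finite length, and so it is $\Lambda^h$-null. Choose $\Omega_k$ inside a finite union of balls $B_j$ of diameter less than $1/k$ with $\sum h(\operatorname{diam}B_j)<1/k$.

The compact set $\bigcap_k\ol{\Omega_k}$ is then totally null and $\Lambda^h$-null. It supports any weak-$*$ cluster point $\mu$ of $(\mu_k)$. As $\mu$ is also the $\|\cdot\|_*$-limit of $(\mu_k)$, it is $\Mult(\cH)$-Henkin and $\|\mu-\mu_0\|_*\le\varepsilon$.
\end{proof}

For $\cK_a$, the sequence $(\beta_k)$ is bounded exactly when $a\ge d$. This proves Theorem \ref{thm:scale} (a).

\section{The Drury-Arveson space}\label{sec:DA}

We now prove Theorem \ref{thm:char}. For a finite positive measure $\kappa$ on $\ol{\bB_d}$, let
\[
H_\kappa(z)=\int\frac{1+\ip zw}{1-\ip zw}\,d\kappa(w).
\]
If $|w|\le1$, then $\ip\cdot w$ is a contractive multiplier of $H^2_d$. Hence, for $t<1$, multiplication by $H_\kappa(t\,\cdot)$ is a bounded operator with non-negative real part. Exponentiating and letting $t\to1$ gives the standard fact that
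\begin{equation}\label{eq:exp}
\|e^{-H_\kappa}\|_{\Mult(H^2_d)}\le1.
\end{equation}

\begin{lem}\label{lem:herglotz}
Let $A\subset\bS_d$ be a Borel set. Suppose that there are positive measures $\kappa_n$ on $\ol{\bB_d}$ with $\|\kappa_n\|\to0$ and $\liminf_{t\to1}\Re H_{\kappa_n}(t\zeta)\ge1$ for all $\zeta\in A$. Then $A$ is null for all $\cA_d$-Henkin measures.
\end{lem}

\begin{proof}
Let $\nu$ be a positive $\cA_d$-Henkin measure. The functions $\varphi_n=1-e^{-H_{\kappa_n}}$ have multiplier norm at most $2$, have non-negative real part, and tend to zero pointwise. Moreover, $\liminf_{t\to1}\Re\varphi_n(t\zeta)\ge1-1/e$ on $A$. By Fatou's lemma, there are $t_n<1$ with $\Re\int\varphi_n(t_n\zeta)\,d\nu(\zeta)\ge\nu(A)/2$. Thus $\nu(A)=0$ by \eqref{eq:test}.
\end{proof}

For the ball algebra, the next lemma goes back to Davie and {\O}ksendal \cite{DO}. It contains the last assertion of Theorem \ref{thm:DA}.

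\begin{lem}\label{lem:zero}
Suppose that a Borel set $A$ can be covered by balls $Q(\zeta_j,r_j)$ with $\sum r_j$ arbitrarily small. Then $A$ is null for all $\cA_d$-Henkin measures. This applies in particular to sets of length zero.
\end{lem}

\begin{proof}
Given a cover with $\sum r_j<1$, let $\kappa=4\sum_jr_j\delta_{(1-r_j)\zeta_j}$. If $\zeta\in Q(\zeta_j,r_j)$, then $\lambda=(1-r_j)\ip\zeta{\zeta_j}$ satisfies $|1-\lambda|\le2r_j$ and $1-|\lambda|^2\ge r_j$. So the $j$-th term of $\Re H_\kappa(t\zeta)$ has limit at least $1$ as $t\to1$. The other terms are non-negative, and Lemma \ref{lem:herglotz} applies.
\end{proof}

For a positive measure $\mu$ on $\bS_d$ and $\zeta\in\bS_d$, we have
\begin{equation}\label{eq:split}
\Re H_\mu(t\zeta)=\int\frac{1-t^2}{\rho(t\zeta,\xi)^2}\,d\mu(\xi)+\int\frac{t^2s(\zeta,\xi)}{\rho(t\zeta,\xi)^2}\,d\mu(\xi)=:I_t(\zeta)+J_t(\zeta).
\end{equation}
Here $I_t\lesssim M\mu$ by \eqref{eq:growth}, and $J_t\le4P\mu$. Also $J_t(\zeta)\to P\mu(\zeta)$ as $t\to1$, by dominated convergence if $P\mu(\zeta)$ is finite and by Fatou's lemma otherwise.

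\begin{proof}[Proof of Theorem \ref{thm:char}]
By the band property, we may assume that $\mu\ge0$. Lemma \ref{lem:herglotz} applies to the set $\{P\mu=\infty\}$, with $\kappa_n=\mu/n$. For each $N$, the Vitali covering lemma for the metric $\rho^{1/2}$ gives disjoint balls $Q(\zeta_j,r_j)$ with $\mu(Q(\zeta_j,r_j))>Nr_j$ such that the balls $Q(\zeta_j,25r_j)$ cover $\{M\mu=\infty\}$. Since $\sum r_j\le\|\mu\|/N$, Lemma \ref{lem:zero} applies to this set. Hence $Z$ is null for all $\cA_d$-Henkin measures.

Let $\nu_N$ be the restriction of $\mu$ to $\{M\mu+P\mu\le N\}$. On this set, $\Re H_{\nu_N}(t\zeta)\le\Re H_\mu(t\zeta)\lesssim N$ for all $t<1$. Since $2(1-\lambda)^{-1}=1+(1+\lambda)/(1-\lambda)$, the measure $\nu_N$ satisfies \eqref{eq:energy} for $H^2_d$, and so it is $\cA_d$-Henkin. Finally, $\nu_N$ converges in total variation to the restriction of $\mu$ to $\bS_d\setminus Z$.
\end{proof}

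The following consequence will be needed in Section \ref{sec:large}.

\begin{lem}\label{lem:density}
Let $\mu$ be a positive $\cA_d$-Henkin measure concentrated on a Borel set $A$ of finite length. Then $\liminf_{r\to0}\mu(Q(\zeta,r))/r>0$ for $\mu$-almost every $\zeta$.
\end{lem}

\begin{proof}
The ball $Q(\zeta,r)$ contains the Euclidean ball of $\bS_d$ with the same center and radius. By the definition of length, the set of $\zeta\in A$ with $\limsup_{r\to0}\mu(Q(\zeta,r))/r<\varepsilon$ therefore has $\mu$-measure at most $2\varepsilon$ times the length of $A$. So this upper limit is positive almost everywhere.

By Theorem \ref{thm:char}, \eqref{eq:exp} and Theorem \ref{thm:CH} (b), almost every $\zeta$ also has the properties that $M\mu(\zeta)+P\mu(\zeta)<\infty$ and that $|e^{-H_\mu(t\zeta)}|$ converges as $t\to1$. Fix such a point. By \eqref{eq:split}, $I_t(\zeta)$ has a finite limit. This limit is positive, because $I_{1-r}(\zeta)\ge\mu(Q(\zeta,r))/(4r)$. For $L\ge1$, splitting the integral at $\rho(\zeta,\xi)=Lr$ and using \eqref{eq:growth} gives
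\[
I_{1-r}(\zeta)\le\frac{2\mu(Q(\zeta,Lr))}r+\frac{C\,M\mu(\zeta)}L.
\]
It remains to choose $L$ so large that the last term is smaller than the limit.
\end{proof}

\section{The case \texorpdfstring{$a\le1$}{a at most 1}}\label{sec:small}

For $a<1$, choose a compact subset of a complex circle with length zero and dimension greater than $a$. By Frostman's lemma, it carries a probability measure with $\iint\rho^{-a}\,d\mu\,d\mu<\infty$. This measure satisfies \eqref{eq:energy} for $\cK_a$, and its support is totally null by Lemma \ref{lem:zero}. The same lemma rules out supports of length zero for $a\ge1$. This proves Theorem \ref{thm:scale} (c).

We turn to Theorem \ref{thm:DA}, which is the case $a=1$. By \cite[Lemma 2.3]{Hartz}, an $H^2_2$-exceptional measure remains exceptional when $\bS_2$ is regarded as a subset of $\bS_d$. So we take $d=2$.

The idea is to cut a complex circle into arcs of length about $1/n_k$, to move these sideways by $1/(k\sqrt{n_k})$, and to repeat. The $k$-th step costs about $k^{-2}\log k$ in energy, which is summable. Bounded holomorphic functions detect the step with strength $1/k$, which is not summable.

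For $k\ge1$, let
\[
n_k=2^{4^k},\qquad b_k=\frac1{k\sqrt{n_k}}.
\]
Let $\varepsilon_k(\theta)=1$ if $n_k\theta\in[0,\pi)$ modulo $2\pi$, and $\varepsilon_k(\theta)=-1$ otherwise. Since $n_{k+1}=n_k^4$, we have
\begin{equation}\label{eq:tail}
\sum_{j>k}b_j\le n_k^{-2}\le b_k/2.
\end{equation}
Thus two sums $\sum\pm b_j$ whose signs first differ at the index $k$ are at a distance between $b_k$ and $3b_k$. For real $\psi$, the vectors $e(\psi)=(\cos\psi,\sin\psi)$ and $e^\perp(\psi)=(-\sin\psi,\cos\psi)$ form an orthonormal basis of $\bC^2$. Define
\[
\phi(\theta)=\sum_{k=1}^\infty b_k\varepsilon_k(\theta),\qquad\gamma(\theta)=e^{i\theta}e(\phi(\theta)).
\]
Let $\mu$ be the image of $d\theta/2\pi$ on $[0,2\pi)$ under $\gamma$, and let $E=\supp\mu$.

Put $\Delta=\phi(\theta+t)-\phi(\theta)$, where $|t|\le\pi$. Then $|\Delta|\le3/4$ and $\ip{\gamma(\theta+t)}{\gamma(\theta)}=e^{it}\cos\Delta$. Consequently,
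\begin{equation}\label{eq:torus}
\rho(\gamma(\theta+t),\gamma(\theta))^2\simeq\Delta^4+t^2,\qquad s(\gamma(\theta+t),\gamma(\theta))\le\Delta^2.
\end{equation}

\begin{lem}\label{lem:regular}
We have $\mu(\{\xi:|\xi-\zeta|<r\})\simeq r$ for $\zeta\in E$ and $0<r\le1$.
\end{lem}

\begin{proof}
It suffices to treat $\zeta=\gamma(\theta)$ and small $r$. The upper bound follows from \eqref{eq:torus}. For the lower bound, choose $k\ge2$ with $\pi/n_k<r\le\pi/n_{k-1}$. Call $[j\pi/n_k,(j+1)\pi/n_k)$ an interval of generation $k$. The functions $\varepsilon_1,\dots,\varepsilon_k$ are constant on it.

Choose $\lfloor rn_k/\pi\rfloor$ consecutive intervals of generation $k$, one of which contains $\theta$, inside a single interval of generation $k-1$. Their total length lies between $r/2$ and $r$, and $\varepsilon_k=\varepsilon_k(\theta)$ on at least a third of them. For $\theta'$ in one of the latter, \eqref{eq:tail} gives $|\gamma(\theta')-\gamma(\theta)|\le r+2n_k^{-2}<2r$. So the ball of radius $2r$ has measure at least $r/(12\pi)$.
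\end{proof}

\begin{lem}
The measure $\mu$ is $\cA_2$-Henkin.
\end{lem}

\begin{proof}
By \eqref{eq:torus}, $M\mu$ is bounded on the range of $\gamma$. For fixed $t$, the set of $\theta$ with $\varepsilon_k(\theta+t)\ne\varepsilon_k(\theta)$ has normalized measure at most $\min(1,n_k|t|)$. If $k$ is the first index at which the signs differ, then $|\Delta|\simeq b_k$. If there is no such index, then $\Delta=0$. Hence
\begin{align*}
\int P\mu\,d\mu&\lesssim\sum_k\int_0^\infty\min(1,n_kt)\frac{b_k^2}{b_k^4+t^2}\,dt\\
&\le\sum_k\frac1{k^2}\Big(1+\frac12\log(1+k^4)\Big)<\infty.
\end{align*}
Now apply Theorem \ref{thm:char}.
\end{proof}

One more lemma completes the proof of Theorem \ref{thm:DA}.

\begin{lem}
The set $E$ is totally null.
\end{lem}

\begin{proof}
Let $\Phi_k$ be the set of all sums $\sum_{j<k}\pm b_j$, and define
\[
F_k(z)=\sqrt{n_k}\sum_{\psi\in\Phi_k}\ip z{e^\perp(\psi)}\ip z{e(\psi)}^{n_k-1},\qquad G_N=\sum_{k=N+1}^{2N}F_k.
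\]
Throughout, $N$ is large and $k>N$. We first show that $\|G_N\|_\infty\lesssim1$.

Fix $z\in\bS_2$, and put $x_{k,\psi}=\sqrt{n_k}\,|\ip z{e^\perp(\psi)}|$. The term of $F_k(z)$ indexed by $\psi$ has modulus at most $xe^{-x^2/4}\le\min(x,1)$, where $x=x_{k,\psi}$. Call $\psi\in\Phi_k$ \emph{near} if $x_{k,\psi}\le k$. The terms that are not near contribute at most $2^kke^{-k^2/4}=O(k^{-3})$ to $F_k(z)$.

At most one element of $\Phi_k$ is near. Indeed, if $\psi$ and $\psi'$ are both near, then the identity
\[
e^\perp(\psi')=\cos(\psi'-\psi)e^\perp(\psi)-\sin(\psi'-\psi)e(\psi)
\]
gives $|\psi-\psi'|\lesssim k/\sqrt{n_k}=k/n_{k-1}^2$. But distinct elements of $\Phi_k$ differ by at least $b_{k-1}$.

Let $l\in(N,2N]$ be the largest index for which some $\psi\in\Phi_l$ is near; if there is none, we are done. For $N<k<l$, truncating the sum that defines $\psi$ gives $\psi'\in\Phi_k$ with $|\psi-\psi'|\le2b_k$. Hence
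\[
x_{k,\psi'}\le2/k+l\sqrt{n_k/n_l}\le3/k,
\]
and $\psi'$ is the near element of $\Phi_k$. It follows that
\[
|G_N(z)|\le1+\sum_{k=N+1}^{2N}\big(3/k+O(k^{-3})\big)\lesssim1.
\]
Since $G_N$ vanishes to order $n_{N+1}$ at the origin, the Schwarz lemma shows that $G_N\to0$ pointwise on $\bB_2$.

Now let $z=\gamma(\theta)$. The near element of $\Phi_k$ is then $\psi=\sum_{j<k}b_j\varepsilon_j(\theta)$, and $\alpha=\phi(\theta)-\psi$ equals $b_k\varepsilon_k(\theta)+O(n_k^{-2})$. So, uniformly in $\theta$,
\begin{align*}
F_k(\gamma(\theta))&=\sqrt{n_k}\,e^{in_k\theta}\sin\alpha\,(\cos\alpha)^{n_k-1}+O(k^{-3})\\
&=k^{-1}e^{in_k\theta}\varepsilon_k(\theta)+O(k^{-3}).
\end{align*}
The imaginary part of the main term is $k^{-1}|\sin n_k\theta|$, and $|\sin n\theta|\to2/\pi$ weak-$*$ in $L^\infty$. Thus, for every non-negative $g\in L^1(\mu)$,
\begin{equation}\label{eq:detect}
\lim_{N\to\infty}\Im\int G_N\,g\,d\mu=\frac{2\log2}\pi\int g\,d\mu.
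\end{equation}

Let $\tau$ be a representing measure. By Lemma \ref{lem:regular} and the Vitali covering lemma, every $\mu$-null subset of $E$ has length zero, and so it is $\tau$-null by Lemma \ref{lem:zero}. Hence $\tau|_E=g\mu$ for some $g\ge0$. Since $\tau|_E$ is Henkin, the limit in \eqref{eq:detect} is zero. Therefore $\tau(E)=0$.
\end{proof}

\section{The case \texorpdfstring{$a>1$}{a>1}}\label{sec:large}

Let $d\ge2$ and $a>1$. It remains to prove the last assertion of Theorem \ref{thm:scale}, since together with Section \ref{sec:small} it implies part (b).

Suppose that the assertion fails. By restriction, we obtain a non-zero positive $\Mult(\cK_a)$-Henkin measure $\mu$ on a compact totally null set of finite length. This measure is $\cA_d$-Henkin. By Theorem \ref{thm:char}, we may restrict it further to a set on which $M\mu$ is bounded, and thus assume that
\begin{equation}\label{eq:upper}
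\mu(Q(\zeta,r))\lesssim r\qquad(\zeta\in\bS_d,\ r>0).
\end{equation}
Theorem \ref{thm:char} and Lemma \ref{lem:density} then give a compact totally null set $E$ with $\mu(E)>0$ and
\begin{equation}\label{eq:lower}
P\mu(\zeta)\lesssim1,\qquad\mu(Q(\zeta,r))\gtrsim r\qquad(\zeta\in E,\ 0<r\le2).
\end{equation}
From now on, constants may depend on $d$, $a$, $\mu$ and $E$.

We will turn the powers of a peak function for $E$ into a bounded sequence of multipliers. The method is modeled on Vitushkin's localization scheme in rational approximation \cite{Vitushkin}. We split a bounded function into localized pieces and replace each piece by its first order Taylor expansion along a complex disc. The error is controlled by $P\mu$.

For $z\in\ol{\bB_d}$, let $\delta(z)=\min_{\zeta\in E}\rho(z,\zeta)$. Then $1-|z|\le\delta(z)\le2$ and $|\delta(z)^{1/2}-\delta(w)^{1/2}|\le\rho(z,w)^{1/2}$. Fix smooth functions $\chi,\chi_0$ with values in $[0,1]$ as follows: $\chi$ is supported in $[1/2,2]$ and $\sum_{k\in\mathbb Z}\chi(2^kx)=1$ for $x>0$, while $\chi_0=1$ on $[0,6]$ and $\chi_0=0$ on $[7,\infty)$. In what follows, $r$ ranges over $\{2,1,1/2,\dots\}$. For $\xi\in\bS_d$, put
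\[
\phi_{r,\xi}(w)=\frac{\chi(\delta(w)/r)\,\chi_0(\rho(w,\xi)/r)}{r^{-1}\int\chi_0(\rho(w,\eta)/r)\,d\mu(\eta)},
\]
with value $0$ where the numerator vanishes. By \eqref{eq:lower}, the denominator is bounded below when $\delta(w)\le2r$. Using also \eqref{eq:upper}, we obtain
\begin{equation}\label{eq:phi}
0\le\phi_{r,\xi}\lesssim1,\qquad|\phi_{r,\xi}(z)-\phi_{r,\xi}(w)|\lesssim(\rho(z,w)/r)^{1/2}.
\end{equation}
On the support of $\phi_{r,\xi}$, we have $r/2\le\delta(w)\le2r$ and $\rho(w,\xi)\le7r$. In particular, $\phi_{r,\xi}=0$ unless $\delta(\xi)\le18r$. Define a measure $\Theta$ on pairs $(r,\xi)$ by
\[
\int F\,d\Theta=\sum_r\frac1r\int_{\{\delta(\xi)\le18r\}}F(r,\xi)\,d\mu(\xi).
\]
Then $\int\phi_{r,\xi}(w)\,d\Theta=1$ for $w\in\bB_d$.

We will use the weights
\[
m_{r,\xi}(z)=\Big(\frac r{r+\rho(z,\xi)}\Big)^{d+1},\qquad\Gamma(z,\xi)=\frac{\delta(z)^d}{(\delta(z)+\rho(z,\xi))^{d+1}}.
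\]
By \eqref{eq:growth} and \eqref{eq:upper}, for $z\in\bB_d$,
\begin{equation}\label{eq:sum1}
\frac1r\int m_{r,\xi}(z)\,d\mu(\xi)\lesssim1,\qquad\int\Gamma(z,\xi)\,d\mu(\xi)\lesssim1.
\end{equation}
If $\delta(\xi)\le18r$, then $\delta(z)\lesssim r+\rho(z,\xi)$. Summing a geometric series therefore gives
\begin{equation}\label{eq:sum2}
\sum_{\delta(\xi)/18\le r<8\delta(z)}r^{-1}m_{r,\xi}(z)\lesssim\Gamma(z,\xi).
\end{equation}
Since $d\ge2$, we also have $\sum_rr^{-2}m_{r,\xi}(\zeta)\lesssim\rho(\zeta,\xi)^{-2}$. Hence
\begin{equation}\label{eq:sum3}
\int r^{-1}s(\zeta,\xi)\,m_{r,\xi}(\zeta)\,d\Theta\lesssim P\mu(\zeta)\lesssim1\qquad(\zeta\in E).
\end{equation}

Let $f\in H^\infty(\bB_d)$ with $\|f\|_\infty\le1$, and let $V$ be normalized volume on $\bB_d$. Given $\xi$, write $z=\lambda\xi+z'$, where $\lambda=\ip z\xi$. Define
\begin{align*}
g_{r,\xi}(z)&=\int_{\bB_d}\frac{\phi_{r,\xi}(w)f(w)}{(1-\ip zw)^{d+1}}\,dV(w),\\
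v_{r,\xi}(z)&=g_{r,\xi}(\lambda\xi)+\frac\partial{\partial\tau}g_{r,\xi}(\lambda\xi+\tau z')\Big|_{\tau=0}.
\end{align*}
The reproducing property of the Bergman kernel shows that $f=\int g_{r,\xi}\,d\Theta$. The function $v_{r,\xi}$ is holomorphic on $\{z\in\bC^d:|\lambda|<1\}$. We often omit the indices $r,\xi$, and we write $R=\sum z_j\partial_j$ for the radial derivative.

\begin{lem}\label{lem:pieces}
Let $z\in\bB_d$.
\begin{enumerate}
\item We have $|g(z)|+|v(z)|\lesssim m(z)$, and
\[
|g(z)-v(z)|\lesssim\frac{|z'|^2}{1-|\lambda|^2}\,m(z),\qquad|R^dv(z)|\lesssim\frac{m(z)}{(1-|\lambda|)^d}.
\]
\item If $\delta(z)\le r/8$, then
\[
|g(z)-v(z)|\lesssim r^{-1}|z'|^2m(z),\qquad|R^dv(z)|\lesssim r^{-d}m(z).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Recall that $V(\{w:\rho(y,w)\le x\})\lesssim x^{d+1}$ for $y\in\ol{\bB_d}$. If $\rho(z,\xi)\ge28r$, then $\rho(z,w)\ge\rho(z,\xi)/4$ on the support of $\phi$, so $|g(z)|\lesssim m(z)$. Otherwise, apply the reproducing formula to $bf$, where $b(w)=r/(r+1-\ip wz)$. This gives
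\[
g(z)-\phi(z)b(z)f(z)=\int_{\bB_d}\frac{(\phi(w)-\phi(z)b(w))f(w)}{(1-\ip zw)^{d+1}}\,dV(w).
\]
With $x=\rho(z,w)/r$, we have $|1-b(w)|\le x$ and $|b(w)|\le\min(1,1/x)$, and $\phi(w)=0$ if $x>70$. By \eqref{eq:phi}, the numerator is $\lesssim\min(x^{1/2},x^{-1})$. A dyadic decomposition in $x$ shows that the integral is bounded. So $|g|\lesssim m$ in both cases.

Now $m(z)$ depends only on $\lambda$. Thus $\tau\mapsto g(\lambda\xi+\tau z')$ is bounded by $Cm(z)$ on the disc $|\tau z'|^2<1-|\lambda|^2$. Cauchy's estimate and the Schwarz lemma give the bound for $g-v$. They also give
\[
|v(z)|\lesssim\big(1+|z'|(1-|\lambda|^2)^{-1/2}\big)\Big(\frac r{r+|1-\lambda|}\Big)^{d+1}
\]
for all $z\in\bC^d$ with $|\lambda|<1$. For $z\in\bB_d$, it follows that $|v(e^\tau z)|\lesssim m(z)$ when $|\tau|\le(1-|\lambda|)/10$. Cauchy's estimate in $\tau$ bounds $R^dv(z)$.

(b) Let $c>0$ be a small constant. If $|z'|^2\ge cr$, then $1-|\lambda|^2\ge cr$, and (a) suffices. So assume that $|z'|^2<cr$. For $w$ in the support of $\phi$, we have $|w'|^2\le14r$ and $\rho(z,w)\ge\delta(w)/2-\delta(z)\ge r/8$. Hence $\rho(z,w)\gtrsim r+\rho(z,\xi)$. Consider the points
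\[
y=e^{\tau_1}(\lambda\xi+\tau_2z'),\qquad|\tau_1|\le cr,\quad|\tau_2z'|^2\le4cr.
\]
They satisfy $|\ip{y-z}w|\lesssim\sqrt c\,r$, so that $|1-\ip yw|\ge\rho(z,w)/2$ if $c$ is small enough. The integral defining $g(y)$ is therefore holomorphic in $(\tau_1,\tau_2)$ and bounded by $Cm(z)$. The sum of its first two Taylor coefficients in $\tau_2$ is $v(e^{\tau_1}z)$. Both bounds now follow from Cauchy's estimates.
\end{proof}

Define
\[
Tf=\int v_{r,\xi}\,d\Theta.
\]
On compact subsets of $\bB_d$ we have $m_{r,\xi}\le Cr^{d+1}$, so $Tf$ is holomorphic.

\begin{lem}\label{lem:carleson}
The function $u=Tf$ satisfies $\|u\|_\infty\lesssim1$. If $0<t\le1/2$ and $U_t(\eta)=t^d|R^du((1-t)\eta)|$, then
\begin{equation}\label{eq:carleson}
\int_{Q(\eta_0,\ell)}U_t^2\,d\sigma\lesssim\ell\,t^{d-1}\log(2\ell/t)\qquad(\eta_0\in\bS_d,\ \ell\ge t).
\end{equation}
\end{lem}

\begin{proof}
Fix $z\in\bB_d$ and $\zeta\in E$ with $\rho(z,\zeta)=\delta(z)$. We have $|f(z)-u(z)|\le\int|g(z)-v(z)|\,d\Theta$. The scales $r<8\delta(z)$ contribute $O(1)$, by Lemma \ref{lem:pieces} (a), \eqref{eq:sum2} and \eqref{eq:sum1}. For $r\ge8\delta(z)$, we have $m(z)\simeq m(\zeta)$ and $|z'|^2\le2s(\zeta,\xi)+4\delta(z)$. By Lemma \ref{lem:pieces} (b), \eqref{eq:sum3} and \eqref{eq:sum1}, these scales contribute at most a constant times $1+\sum_{r\ge8\delta(z)}\delta(z)/r$. Thus $\|u\|_\infty\lesssim1$, and $U_t\lesssim1$ by Cauchy's estimate. It therefore suffices to prove \eqref{eq:carleson} with $U_t$ in place of $U_t^2$.

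The same splitting of scales gives
\[
|R^du(z)|\lesssim\delta(z)^{-d}+\int\frac{\Gamma(z,\xi)}{(1-|\ip z\xi|)^d}\,d\mu(\xi).
\]
By \eqref{eq:lower}, the first term is dominated by the integral over $Q(\zeta,\delta(z))$, so it may be dropped. Hence
\[
U_t(\eta)\lesssim\int\Big(\frac t{t+s(\eta,\xi)}\Big)^d\,\Gamma((1-t)\eta,\xi)\,d\mu(\xi).
\]
A complex circle meets $Q(\eta_1,x)$ in a set of length $O(x)$. Moreover, $s(\cdot,\xi)$ is constant on complex circles, and $\sigma(\{s(\cdot,\xi)\le y\})=y^{d-1}$ for $0\le y\le1$. Integration by slices gives
\[
\int_{Q(\eta_1,x)}\Big(\frac t{t+s(\eta,\xi)}\Big)^dd\sigma(\eta)\lesssim x\,t^{d-1}.
\]
The sets $A_r=\{\eta:r/2<\delta((1-t)\eta)\le r\}$ with $r\ge t$ cover $\bS_d$. If $x\le12r$ and $\eta\in A_r\cap Q(\eta_1,x)$, then $\Gamma((1-t)\eta,\xi)\lesssim r^{-1}m_{r,\xi}(\eta_1)$. So by \eqref{eq:sum1},
\begin{equation}\label{eq:local}
\int_{A_r\cap Q(\eta_1,x)}U_t\,d\sigma\lesssim x\,t^{d-1}\qquad(x\le12r).
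\end{equation}

Let $Q=Q(\eta_0,\ell)$. The function $\delta((1-t)\eta)^{1/2}$ oscillates by $O(\ell^{1/2})$ on $Q$. Thus only boundedly many sets $A_r$ with $r>\ell$ meet $Q$, and \eqref{eq:local} applies to each of them with $x=\ell$.

If $t\le r\le\ell$, then each point of $A_r\cap Q$ is within $\rho$-distance $2r$ of a point of $E\cap Q(\eta_0,8\ell)$. By \eqref{eq:upper} and \eqref{eq:lower}, a maximal disjoint family of balls of radius $r$ centered in the latter set has $O(\ell/r)$ members. The concentric balls of radius $12r$ cover $A_r\cap Q$. By \eqref{eq:local}, each such $r$ contributes $O(\ell t^{d-1})$, and there are $O(\log(2\ell/t))$ of them.
\end{proof}

The hypothesis $a>1$ is decisive in the next step. We use H\"ormander's Carleson embedding theorem \cite{Hormander}: if a positive measure $\nu$ on $\bB_d$ satisfies $\nu(\{z:\rho(z,\eta)<x\})\le Ax^d$ for all $\eta\in\bS_d$ and $x>0$, then $\int|p|^2\,d\nu\lesssim A\|p\|_2^2$ for all polynomials $p$.

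\begin{lem}\label{lem:mult}
We have $\|Tf\|_{\Mult(\cK_a)}\lesssim1$.
\end{lem}

\begin{proof}
Let $u=Tf$, and let $\Delta_k$ be the projection onto the homogeneous terms of degree $n$ with $2^k\le n+1<2^{k+1}$. Let $p$ be in the range of $\Delta_l$. Then $\Delta_k(up)=0$ for $k<l$. We claim that
\begin{equation}\label{eq:block}
\|\Delta_k(up)\|_2^2\lesssim(k-l+1)\,2^{-(k-l)(d-1)}\|p\|_2^2\qquad(k\ge l).
\end{equation}
For $k\le l+2$, this holds because $u$ is bounded.

Let $k\ge l+3$ and $t=2^{-k}$. Fix $\psi\in C_c^\infty(0,\infty)$ with $\psi=1$ on $[1/2,2]$, and put $\tilde u=\sum_n\psi(nt)u_n$, where $u=\sum u_n$ is the homogeneous expansion. Then $\Delta_k(up)=\Delta_k(\tilde up)$. On each complex circle, $\tilde u$ is the convolution of $t^d(R^du)((1-t)\,\cdot)$ with the trigonometric polynomial whose coefficients are $\psi(nt)(nt)^{-d}(1-t)^{-n}$. These polynomials are bounded in $L^1$, because the functions $x\mapsto\psi(x)x^{-d}(1-t)^{-x/t}$ are bounded in $C^2$ and have a common compact support. By Minkowski's inequality, \eqref{eq:carleson} holds with $|\tilde u|$ in place of $U_t$.

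Let $\ell=2^{-l-1}$, and let $\nu$ be the image of $|\tilde u|^2\sigma$ under $\eta\mapsto(1-\ell)\eta$. The set $\{z:\rho(z,\eta)<x\}$ is $\nu$-null for $x\le\ell$. For $x>\ell$, its measure is at most
\[
\int_{Q(\eta,2x)}|\tilde u|^2\,d\sigma\lesssim x\,t^{d-1}\log(4x/t)\lesssim x^d(t/\ell)^{d-1}\log(2\ell/t).
\]
The polynomial $q(z)=p(z/(1-\ell))$ satisfies $\|q\|_2\le4\|p\|_2$ and $\int|q|^2\,d\nu=\|\tilde up\|_2^2$. So H\"ormander's theorem gives \eqref{eq:block}.

For an arbitrary polynomial $p$, we deduce that
\[
2^{k(d-a)/2}\|\Delta_k(up)\|_2\lesssim\sum_{l\le k}\frac{(k-l+1)^{1/2}}{2^{(k-l)(a-1)/2}}\,2^{l(d-a)/2}\|\Delta_lp\|_2.
\]
Since $a>1$, this is a convolution with a summable sequence. As $\|p\|_{\cK_a}^2\simeq\sum_l2^{l(d-a)}\|\Delta_lp\|_2^2$, Young's inequality yields $\|up\|_{\cK_a}\lesssim\|p\|_{\cK_a}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:scale}]
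Let $f$ be a peak function for $E$, and let $g^{(n)}$ and $v^{(n)}$ be the pieces associated with $f^n$. For each pair $(r,\xi)$, these tend to zero locally uniformly on $\bB_d$, because $\int|f|^n\,dV\to0$. By dominated convergence and Lemma \ref{lem:mult}, the functions $\varphi_n=T(f^n)$ tend to zero pointwise and are bounded in $\Mult(\cK_a)$. Choose $t_n<1$ such that $f(t_n\zeta)^n\to1$ uniformly on $E$.

Fix $\zeta\in E$, and note that $\delta(t\zeta)=1-t$. Using Lemma \ref{lem:pieces} (b) if $1-t\le r/8$, and Lemma \ref{lem:pieces} (a) otherwise, we find that
\[
|g^{(n)}(t\zeta)-v^{(n)}(t\zeta)|\lesssim r^{-1}s(\zeta,\xi)\,m_{r,\xi}(\zeta)\qquad(0\le t<1).
\]
The right side is $\Theta$-integrable by \eqref{eq:sum3}.

For each pair $(r,\xi)$, the left side tends to zero along $t=t_n$. This is clear if $s(\zeta,\xi)=0$. Otherwise, the points $\ip{t_n\zeta}\xi\xi$ stay in a compact subset of $\bB_d$, so that $v^{(n)}(t_n\zeta)\to0$. Also $|g^{(n)}(t_n\zeta)|\lesssim r^{-d-1}\int|f|^n\,dV\to0$, since $\rho(t_n\zeta,w)\ge r/4$ on the support of $\phi_{r,\xi}$.

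Dominated convergence now shows that $f(t_n\zeta)^n-\varphi_n(t_n\zeta)\to0$. Thus $\varphi_n(t_n\zeta)\to1$ boundedly on $E$. Applying \eqref{eq:test} to $\mu|_E$, we obtain $\mu(E)=0$. This contradiction proves the theorem.
\end{proof}

Our proof of Theorem \ref{thm:char} uses that the kernel has positive real part, which fails for $\cK_a$ when $a>1$. We have not been able to settle the corresponding question for these spaces.

\begin{prob}
For $1<a<d$, is there a pointwise characterization of the $\Mult(\cK_a)$-Henkin measures analogous to Theorem \ref{thm:char}?
\end{prob}

\end{document}
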